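# Inverse variational problem for rational non-standard Lagrangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-standard Lagrangians of dissipative systems are usually obtained one equation at a time. We determine all polynomial Liénard equations that have an autonomous Lagrangian rational in the velocity, with no bound on the degrees of the coefficients or on the number and order of the poles. They form two explicit families, one of Chiellini type and one of modified Emden type. Both lie in the resonant case left open by the known classification of integrable Liénard equations. We also (i) extend the result to finite sums of powers in which no exponent is a positive non-integral rational number and (ii) show that all rational Lagrangians of a given equation come from polynomials in one first integral.

## 1. Introduction

The inverse problem of the calculus of variations asks for a Lagrangian when only the equation of motion is known [1]. For one degree of freedom a local solution always exists, so the real question is whether one exists in a prescribed form. For dissipative systems much attention has gone to non-standard Lagrangians, such as $1/(\dot x+kx^2)$, which are not a difference of kinetic and potential energies [2]. Saha and Talukdar [3] derived several of them by inserting a first integral $E$ into the formula of López [4],

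$$L(x,v)=v\int^v\frac{E(x,\xi)}{\xi^2}\,d\xi,\qquad v=\dot x. \tag{1}$$

Their method does not say which equations possess such Lagrangians. We take up this question for

$$\ddot x+f(x)\dot x+g(x)=0, \tag{2}$$

where $f$ and $g$ are arbitrary non-zero complex polynomials.

A Lagrangian built from one power or logarithm of an expression linear in $v$ leads to the Chiellini condition [5–7]

$$g=cfF,\qquad F'=f, \tag{3}$$

with constant $c$. Kudryashov and Sinelshchikov [8] found Lagrangians quartic in $v$, for which $f$ and $g$ are not both polynomial. Demina and Nechitailo [9] treated Jacobi multipliers that are powers of a quadratic in $v$, and Giné and Llibre [10] classified rational first integrals for $g=x$.

The most general result we know is that of Demina [11]. Together with [12], it classifies the Liouvillian integrable equations (2) outside the resonant case. Resonance means that $\deg g=2\deg f+1$ and that $1-4\lim_{x\to\infty}g/(fF)$ is a non-zero rational square. Every equation with a rational Lagrangian turns out to be resonant, so that classification does not decide our problem.

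Besides (3) we need the family

$$f=-W'\,[(\sigma+2)V+a+b],\qquad g=WW'(V+a)(V+b). \tag{4}$$

Here $V$ and $W$ are non-constant polynomials, $a\ne0$ is a constant, and

$$WV'=\sigma VW',\qquad b=\frac{ra}{\sigma+r},\qquad \sigma,r\in\mathbb Q_{>0},\qquad \sigma\text{ or }r\text{ an integer}. \tag{5}$$

We consider Lagrangians that are finite sums

$$L=\sum_i a_i(x)\,\bigl(v-U_i(x)\bigr)^{\rho_i}, \tag{6}$$

where $\rho_i\in\mathbb C$ and $a_i,U_i$ are any functions analytic on some disc. By partial fractions, integer exponents give all Lagrangians rational in $v$.

**Theorem.**

(i) Equation (2) has a Lagrangian rational in $v$ if and only if it is of type (3) with $1-4c$ a non-zero rational square, or of type (4)–(5).

(ii) It has a Lagrangian (6) in which no $\rho_i$ is a positive non-integral rational number if and only if it is of type (3) with $c\neq1/4$, or of type (4)–(5).

(iii) When rational Lagrangians exist, there is a rational first integral $H$ such that they are precisely the functions (1) with $E$ a non-constant polynomial in $H$.

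The integrability of these families is not the new point. For $W=x$, (4) is a generalized modified Emden equation of Chandrasekar et al. [13], and integrable equations with two invariant curves occur in [11]. What we add is that there are no other cases, together with the arithmetic condition (5) and part (iii). Our use of Puiseux series for invariant curves follows Demina [11, 14].

Section 2 reduces the problem, and section 3 constructs the Lagrangians. Sections 4 and 5 prove necessity. Section 6 proves (iii), and section 7 shows where the classification stops.

## 2. Reduction of the problem

Put

$$X=v\,\partial_x-(fv+g)\,\partial_v,\qquad \mathcal E(L)=XL_v-L_x .$$

A function $L(x,v)$ is a Lagrangian for (2) if $\mathcal E(L)=0$ and $L_{vv}\not\equiv0$. Its Jacobi integral $E=vL_v-L$ satisfies

$$XE=v\,\mathcal E(L),\qquad E_v=vL_{vv}. \tag{7}$$

Thus $L$ is a Lagrangian exactly when $E$ is a non-constant first integral. Formula (1) recovers $L$ up to a gauge term $a(x)v$.

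Setting $v=0$ in $XE=0$ gives $E_v(x,0)=0$. Suppose that $E$ is rational in $v$ with a single pole, at $v=\infty$ or at $v=A(x)\not\equiv0$. Then $E\,dv/v^2$ has no residue at $v=0$, and hence none at its only other pole. So **a first integral with a single pole gives a rational Lagrangian**.

Next, split (6) into blocks. One block collects the non-negative integer exponents and is a polynomial in $v$. The remaining terms are grouped by $U_i$ and by $\rho_i$ modulo $\mathbb Z$. Terms of different blocks are linearly independent over functions of $x$, as their singularities in $v$ show.

The operator $\mathcal E$ preserves polynomials in $v$. It sends $a(v-U)^\rho$ to a combination of the powers $\rho,\rho-1,\rho-2$ of $v-U$. Each block therefore satisfies $\mathcal E=0$ separately, and at least one block is itself a Lagrangian.

If a first integral has an expansion $v^{-n}\sum_{k\ge0}c_k(x)v^{-k}$, then

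$$c_0'=0,\qquad c_{k+1}'=-(n+k)fc_k-(n+k-1)gc_{k-1}, \tag{8}$$

with $c_{-1}=0$. Hence all $c_k$ are polynomials.

We shall use the following comparison of coefficients three times. Write $[y]_e$ for the coefficient of $\tau^e$ in $y$.

**Lemma.** Let a Puiseux series $y$ with limit $y_0$ solve $\tau\,dy/d\tau=\sum_{e\geq0}\Psi_e(y)\tau^e$, with each $\Psi_e$ analytic at $y_0$. Put $\gamma=\Psi_0'(y_0)$ and fix $\epsilon>0$. Let $\Sigma$ be the additive semigroup generated by the exponents $0<e<\epsilon$ with $\Psi_e\ne0$, and also by $\gamma$ if $0<\gamma<\epsilon$. If $\epsilon\notin\Sigma$, then

$$(\epsilon-\gamma)[y]_\epsilon=\Psi_\epsilon(y_0).$$

*Proof.* For $e>0$, the difference $(e-\gamma)[y]_e-\Psi_e(y_0)$ is a sum of products of at least two coefficients whose positive exponents add up to $e$. By induction, every positive exponent below $\epsilon$ that occurs in $y$ lies in $\Sigma$. The products therefore vanish for $e=\epsilon$. ∎

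## 3. Chiellini and modified Emden-type equations

For (3), let $k_1,k_2$ be the roots of $k^2+k+c=0$. They are distinct when $c\ne1/4$. Since $X(v-k_1F)=k_2f\,(v-k_1F)$, and symmetrically, a first integral is

$$(v-k_1F)^{k_1}(v-k_2F)^{-k_2}. \tag{9}$$

If $1-4c$ is a non-zero rational square, write $k_1/k_2=p/q$ with integers $p>|q|$, after relabelling. Then $(v-k_1F)^p(v-k_2F)^{-q}$ or its reciprocal has a single pole, so a rational Lagrangian exists. Otherwise $k_1/k_2\notin\mathbb Q$. In that case $(v-k_1F)^{1-k_1/k_2}$ is a Lagrangian, because its Jacobi integral is a multiple of a power of (9).

For (4), put

$$\zeta=\frac{v-W(V+b)}{v-W(V+a)},\qquad Y=\frac{a-b}{\sigma V}.$$

From (5) we find

$$X\zeta=(a-b)W'\zeta,\qquad XY=-(a-b)W'\Bigl[1+Y\Bigl(r+\frac{\sigma\zeta}{\zeta-1}\Bigr)\Bigr].$$

This is a linear equation for $Y(\zeta)$, and it gives the non-constant first integral

$$I=Y\zeta^r(\zeta-1)^\sigma+\int\zeta^{r-1}(\zeta-1)^\sigma\,d\zeta. \tag{10}$$

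If $\sigma$ is an integer, the primitive can be chosen so that $I$ is $\zeta^r$ times a polynomial in $\zeta$. If $r$ is an integer, it can be chosen so that $I$ is $(\zeta-1)^\sigma$ times a polynomial. In either case a power of $I$ is a polynomial in $\zeta$, with the single pole $v=W(V+a)$. This proves sufficiency in (i) and (ii).

For example, $V=W=x$, $a=3$, $b=2$ gives

$$\ddot x-(3x+5)\dot x+x(x+2)(x+3)=0,\qquad L=\frac3w+\frac{x}{w^2},\qquad w=\dot x-x^2-3x .$$

This equation violates (3), since $f$ does not divide $g$.

## 4. Lagrangians polynomial in the velocity

Suppose that the polynomial block is a Lagrangian. By (8), we may take $E=\prod_{i=1}^d(v-v_i)$ to be a polynomial in $x$ and $v$. Its roots satisfy

$$v_i(v_i'+f)=-g,\qquad \sum v_i=-dF+\text{const},\qquad \sum 1/v_i=0, \tag{11}$$

where $F$ is any primitive of $f$. The second relation comes from (8), and the third follows from the first two.

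Expand at $x=\infty$ in powers of $F$, and let $g/f\sim cF^\omega$ with $c\ne0$. The first relation reads $v_i(dv_i/dF+1)=-g/f$. The cases $\omega\neq1$ are covered by [11, 12], but are quickly excluded here.

If $\omega<1$, each root satisfies $v_i\sim-F$ or $v_i\sim-cF^\omega$. The dominant terms of $\sum1/v_i$ are then equal and cannot cancel.

If $\omega>1$, each root grows like $F^\delta$ with $\delta=(\omega+1)/2>1$. With $G'=g$ we have $(v_i^2+2G)'=-2fv_i$, so

$$v_i=\pm\sqrt{-2G}-\frac{F}{\delta+1}\,(1+o(1)).$$

The square roots must cancel in $\sum v_i$, and what remains contradicts (11).

Hence $\omega=1$. Put $y_i=v_i/F$ and $\tau=1/F$. Then

$$\tau\,\frac{dy_i}{d\tau}=y_i+1+\frac{\psi}{y_i},\qquad \psi=\frac g{fF}. \tag{12}$$

Each $y_i$ tends to a root of $k^2+k+c$. By (11), two distinct roots $k_1,k_2$ occur, say $p$ and $q$ times, with

$$pk_2+qk_1=0,\qquad pk_1+qk_2=-d.$$

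In particular, $1-4c$ is a non-zero rational square.

Suppose that (3) fails for every primitive $F$, and write $\psi=c+\beta\tau^\epsilon+\cdots$ with $\beta\ne0$. Since $g-cfF$ is a non-zero polynomial and $\deg(fF)<2\deg F$, we have $0<\epsilon<2$. By changing the constant in $F$ we can arrange $\epsilon\neq1$.

The values of $\gamma$ for (12) are $1+q/p$ and $1+p/q$. Both exceed $1$, so $\epsilon\notin\Sigma$. The Lemma shows that the denominators below are non-zero and that

$$\sum_i[y_i]_\epsilon=\frac{p\beta}{(\epsilon-1)k_1+k_2}+\frac{q\beta}{(\epsilon-1)k_2+k_1}.$$

Over a common denominator the numerator is $-d\beta\ne0$. This contradicts $\sum y_i=-d+\text{const}\cdot\tau$. Thus (3) holds.

## 5. Lagrangians singular on a curve

Every other block allowed in (ii) has the form

$$L=\sum_{k=0}^{d-1}a_kw^{-n-k},\qquad w=v-A(x),\qquad a_0a_{d-1}\ne0,$$

where $n$ is either positive rational or not rational. In (i), $n$ is a positive integer. Put $N=n+d$.

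**The singular curve.** The Jacobi integral is $E=\sum_{k=0}^de_kw^{-n-k}$, with $e_0=-(n+1)a_0$ and $e_d=-(N-1)Aa_{d-1}$. The most singular term of $XE$ at $w=0$ gives $A(A'+f)+g=0$. Hence $A\ne0$ and $e_d\neq0$. With $\kappa=f+A'$ we have $g=-A\kappa$ and $Xw=-\kappa w$. After scaling,

$$e_0=1,\qquad e_{k+1}'+Ae_k'+(n+k)\kappa e_k=0\quad(0\le k\le d),\qquad e_{d+1}=0. \tag{13}$$

We claim that $A$ is a polynomial. The function $E_v/E$ is rational in $v$, and by (8) its expansion at $v=\infty$ has coefficients in $\mathbb C[x]$. The existence of a denominator of given degree is a linear condition on these coefficients, so $E_v/E\in\mathbb C(x,v)$. Its pole $v=A$ has residue $-N$, while all other finite poles have positive integer residues. So $A$ has no other conjugate over $\mathbb C(x)$ and is rational. A finite pole of $A$ is incompatible with $A(A'+f)+g=0$, which proves the claim.

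Consequently $\kappa$ and all $e_k$ are polynomials. Using (13) with $k=d$, define

$$\lambda=-\frac\kappa A=\frac{e_d'}{Ne_d},\qquad \phi=\frac{A'}A. \tag{14}$$

Since $\kappa\neq0$, both $e_d$ and $A$ are non-constant.

If $\lambda=\theta\phi$ with constant $\theta$, then $f=-(1+\theta)A'$ and $g=\theta AA'$. This is (3), with

$$1-4c=\Bigl(\frac{1-\theta}{1+\theta}\Bigr)^2,\qquad \theta=\frac{\deg e_d}{N\deg A}. \tag{15}$$

Here $\theta$ is rational whenever $n$ is. In this situation we only have to check that $\theta\ne1$.

**The roots of the first integral.** Let $w_1,\dots,w_d$ be the roots of $P=w^NE=\sum e_kw^{d-k}$, repeated according to multiplicity. They are non-zero algebraic functions. Since $XP=-N\kappa P$, each satisfies $(w_i+A)w_i'=-\kappa w_i$.

Put $y_i=w_i/(w_i+A)$. Then $w_i'=-\kappa y_i$, and $e_1'=-n\kappa$ by (13). Therefore

$$y_i'=y_i(1-y_i)\,[\lambda(1-y_i)-\phi],\qquad \sum y_i=-n. \tag{16}$$

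The functions $t_i=A/w_i=1/y_i-1$ satisfy $t_i'+(\lambda-\phi)t_i=\lambda(1-y_i)$. Hence the rational functions $s=\frac1N\sum t_i$ and $T=\frac1N\sum t_i^2$ satisfy

$$s'+(\lambda-\phi)s=\lambda,\qquad T'+2(\lambda-\phi)T=2\lambda(s-1). \tag{17}$$

If $s$ is constant, then $(s-1)\lambda=s\phi$. This gives (15) with $\theta=s/(s-1)\ne1$.

**Exponents that are not rational.** We have $s=-Ae_{d-1}/(Ne_d)$. By (13) with $k=d-1$, this equals $\lambda/B$, where

$$B=\frac{e_{d-1}'}{e_{d-1}}-(N-1)\lambda .$$

If $n\notin\mathbb Q$, then $(N-1)/N\notin\mathbb Q$. So $B\,dx$ has a non-zero residue at every zero of $e_d$ and at infinity. Thus $s$ has no poles on the sphere and is constant, which settles this case.

From now on $n$ is positive rational and $s$ is non-constant.

**The functions $s$ and $T$ are polynomials.** Every zero of $e_d$ is a zero of $A$, by (14). Conversely, at a zero of $A$ with $e_d\neq0$, all $y_i$ would tend to $1$, contradicting (16).

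Take such a common zero, or $x=\infty$, with local coordinate $\tau$. Let $\theta$ and $\mu$ be the residues there of $\lambda\,dx$ and $\phi\,dx$. To leading order, (16) reads

$$\tau\,dy/d\tau=y(1-y)[\theta(1-y)-\mu].$$

A Puiseux solution is bounded, since otherwise the cubic term would dominate. It therefore tends to $0$, $1$ or $1-\mu/\theta$. Because $\sum y_i=-n<0$, the last limit is negative and is attained by some root. Hence

$$0<\theta/\mu<1. \tag{18}$$

At a finite point, a root tending to $0$ would have order $\theta-\mu<0$, which is absurd. So the $t_i$ are bounded near the zeros of $e_d$. At other finite points they are bounded because $w_i\ne0$. Thus $s$ and $T$ are polynomials.

Also, (18) at infinity gives $\theta\ne1$ in (15). We may therefore assume that $\lambda/\phi$ is not constant.

**The function $T$ is a quadratic in $s$.** Put $\Lambda=\lambda/s'$, $\Phi=\phi/s'$ and $\Theta=s\Lambda$. By (17),

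$$\Phi-\Lambda=\frac{1-\Lambda}s,\qquad s\frac{dT}{ds}+2(\Lambda-1)T=2\Theta(s-1). \tag{19}$$

Near $x=\infty$, expand everything in fractional powers of $\tau=1/s$. The function $\Theta$ tends to $\Theta_0=\deg e_d/(N\deg s)>0$, and (16) becomes

$$\tau\,dy/d\tau=y(1-y)(1+\Theta y-\tau\Theta).$$

The possible limits are $0$, $1$ and $y_*=-1/\Theta_0$, and $y_*$ is attained. The corresponding values of $\gamma$ are $1$, $-1-\Theta_0$ and $y_*-1$.

Suppose that $\Theta$ has a first non-integral term $\beta\tau^\epsilon$. Then $\Sigma$ consists of integers and $\Psi_\epsilon=\beta y^2(1-y)$. By the Lemma, $[y_i]_\epsilon=0$ for roots tending to $0$ or $1$. Every root tending to $y_*$ has

$$[y_i]_\epsilon=\frac{\beta y_*^2(1-y_*)}{\epsilon+1-y_*}\ne0 .$$

This contradicts $\sum y_i=-n$. So $\Theta$ contains only integral powers of $1/s$.

Now let $Cs^e$ be the highest term of $T$ with $e$ non-integral or $e>2$, if there is one. The second equation in (19) gives $(e-2)C=0$, so there is none. Hence $T=R(s)+O(1/s)$, where $R=r_2s^2+r_1s+r_0$. The difference $T-R(s)$ is a polynomial in $x$ that vanishes at infinity, so $T=R(s)$.

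Substitution in (19) yields

$$2D\Lambda=r_1s+2r_0,\qquad D=R-s(s-1).$$

Here $D\neq0$, since $D=0$ would mean $r_1=-1$. Moreover $\Phi=[(s-1)\Lambda+1]/s$, and $D\,[(s-1)\Lambda+1]$ is a polynomial vanishing at $s=0$.

Thus $\Lambda$ and $\Phi$ are rational functions of $s$ that vanish at infinity and have the common denominator $D$, of degree at most two. Their poles are simple, because those of $\lambda\,dx$ and $\phi\,dx$ are. As $\Lambda/\Phi$ is not constant,

$$\Lambda=\frac{\theta_1}{s-s_1}+\frac{\theta_2}{s-s_2},\qquad \Phi=\frac{\mu_1}{s-s_1}+\frac{\mu_2}{s-s_2}, \tag{20}$$

with $s_1\ne s_2$ and $\theta_1\mu_2\ne\theta_2\mu_1$.

The residues at a point above $s_i$ are $\theta_i$ and $\mu_i$ times the ramification index. So these numbers are rational, and $0<\theta_i<\mu_i$ by (18). Put $\nu_i=\mu_i-\theta_i$. The first equation in (19) gives $\nu_1+\nu_2=1$.

**The arithmetic condition.** With $\tau=s-s_1$, (16) becomes

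$$\tau\frac{dy}{d\tau}=y(1-y)\Bigl\{\theta_1(1-y)-\mu_1+\frac{\tau}{s_1-s_2}\,[\theta_2(1-y)-\mu_2]+O(\tau^2)\Bigr\}.$$

There are two kinds of roots.

- Those tending to $1$ have $\gamma=\mu_1$ and $\Psi_1(1)=0$.
- Those tending to $1-\mu_1/\theta_1$ have $\gamma=\gamma_1:=\mu_1\nu_1/\theta_1$. At this limit $\Psi_1\ne0$, because $\theta_1\mu_2\ne\theta_2\mu_1$. At least one root is of this kind.

Suppose that $1/\mu_1\notin\{1,2,\dots\}$ and $1/\gamma_1\notin\{2,3,\dots\}$, and apply the Lemma with $\epsilon=1$. Roots of the first kind have $[y_i]_1=0$. For the second kind we get $\gamma_1\ne1$ and a common non-zero value of $[y_i]_1$. This again contradicts $\sum y_i=-n$.

The same argument applies at $s_2$. So, for $i=1,2$,

$$\frac1{\mu_i}\in\{1,2,\dots\}\quad\text{or}\quad\frac1{\gamma_i}\in\{2,3,\dots\},\qquad\text{where}\quad\frac1{\mu_i}+\frac1{\gamma_i}=\frac1{\nu_i}. \tag{21}$$

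One of the $\nu_i$, say $\nu_2$, is at least $1/2$. Then $1/\mu_2+1/\gamma_2\le2$, and (21) forces $\mu_2=1$.

Put $\sigma=1/\mu_1$ and $r=1/\gamma_1$. By (21), one of them is an integer. Also

$$\theta_2=\nu_1=\frac1{\sigma+r},\qquad \theta_1+\theta_2=\frac1\sigma,\qquad \sigma\theta_1=\frac r{\sigma+r}.$$

Let $V=s-s_1$, $a=s_1-s_2$ and $W=A/(V+a)$. By (20), $W'/W=V'/(\sigma V)$, so the rational function $W$ is a non-constant polynomial. Finally,

$$\kappa=-A\Lambda s'=-W'(V+b),\qquad b=\sigma\theta_1a=\frac{ra}{\sigma+r}.$$

The relations $f=\kappa-A'$ and $g=-A\kappa$ are now exactly (4). This completes the proof of (i) and (ii).

## 6. Alternative Lagrangians

Let $K\subset\mathbb C(x,v)$ be the field of rational first integrals. A line $x=x_0$ is not invariant, so no non-zero element of $K$ has a zero or pole along it. Restriction to this line embeds $K$ in $\mathbb C(v)$. By Lüroth's theorem, $K=\mathbb C(H)$ for some $H$.

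By sections 4 and 5, each block of a rational Lagrangian has its Jacobi integral in $K$. That integral is constant or has a single pole in $v$, which is not at $v=0$. In the latter case write it as $Q(H)$. Then $Q$ has a single pole $h$, and $H(x,\cdot)$ takes the value $h$ at only one point.

If two different values $h$ arose in this way, the Riemann–Hurwitz formula would leave $H(x,\cdot)$ no further critical point. But $v=0$ is a further critical point. So $h$ is the same for all blocks of all rational Lagrangians. After a Möbius transformation $h=\infty$, and every $Q$ is a polynomial.

Conversely, a non-constant polynomial in $H$ has a single pole and gives a rational Lagrangian by section 2. This proves (iii).

As an application, consider the modified Emden-type equation of [3],

$$\ddot x+\alpha x\dot x+\beta x^3=0,\qquad \alpha\beta\ne0 .$$

It satisfies (3) with $c=2\beta/\alpha^2$. It is not of type (4)–(5), where $g$ has at least three distinct zeros. It therefore has a rational Lagrangian exactly when $1-8\beta/\alpha^2$ is a non-zero rational square.

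For $\beta=\alpha^2/8$, the logarithmic Lagrangian obtained in [3] thus has no rational alternative. For $\alpha=3k$, $\beta=k^2$, the integral

$$H=\frac{2v+kx^2}{(v+kx^2)^2}$$

has a single pole and the least possible degree. Polynomials in it therefore give all rational Lagrangians, and $E=-H$ gives $1/(v+kx^2)$.

## 7. Concluding remarks

We have found all polynomial Liénard equations with a rational autonomous Lagrangian, and all such Lagrangians. Two examples show that further equations appear as soon as the class in (ii) is enlarged.

First, positive fractional exponents must be excluded. One checks from (13), with $n=-1/2$, that

$$\ddot x-(14x+3)\dot x+2x(3x+1)(4x+1)=0$$

has the Lagrangian $3w^{1/2}+x^2w^{-1/2}$, where $w=\dot x-x-3x^2$. Here $f$ does not divide $g$, so (3) fails. In (4)–(5), $\deg f=1$ forces $\sigma=1$ and $f_0^2=9g_0$ for the leading coefficients, and this also fails.

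Second, one logarithm admits infinitely many more equations. For integers $p,q\ge1$ put $m=p+q$ and

$$u=(x-1)^p(x+1)^q,\qquad w_1=(x+1)u,\qquad w_2=(x-1)u,$$

$$A=pw_1+qw_2=(x^2-1)u',\qquad \kappa=-w_1'w_2'/u .$$

Take the polynomials $f=\kappa-A'$ and $g=-A\kappa$, and let $w=v-A$. Then $(w_i+A)w_i'=-\kappa w_i$, so $X(w-w_i)=-(\kappa+w_i')(w-w_i)$. It follows that

$$M=\frac{(w-w_1)^p(w-w_2)^q}{w^{m+1}}=\frac1w-\frac A{w^2}+\sum_{k=3}^{m+1}\frac{b_k(x)}{w^k}$$

satisfies $XM=fM$. The function

$$L=v\ln w+\int(2A'-\kappa)\,dx+\sum_{k=3}^{m+1}\frac{b_kw^{2-k}}{(k-1)(k-2)} \tag{22}$$

has $L_{vv}=M$, so $\partial_v\mathcal E(L)=XM-fM=0$. Since $\mathcal E(L)\to0$ as $v\to\infty$, (22) is a Lagrangian. Its Jacobi integral is rational.

These equations belong to neither family. At infinity,

$$g/(fF)\to m(m+1)/(2m+1)^2.$$

At the zero of $u'$ in $(-1,1)$ we have $g=0$, $f\ne0$ and $g'/f^2=m/(m+1)^2$. Under (3) both numbers would equal $c$, but they differ.

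Under (4)–(5) the limit is $(1+\sigma)/(2+\sigma)^2$, which forces $\sigma=1/m$ and then $\deg V=1$. In that case $g$ would have only three distinct zeros. It has at least four, namely $\pm1$ and $(q-p\pm1)/(m+1)$.

A rational first integral therefore does not guarantee a rational Lagrangian. We have not classified Lagrangians with logarithms or positive fractional exponents, nor all integrable resonant equations.
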